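\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\HSC}{HSC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
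\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Real}{Re}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dmu}{\,d\mu}
\newcommand{\nm}[1]{\left\|#1\right\|}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*),leftmargin=*}

\title[Eigenvalue estimates for holomorphic sectional curvature]{First eigenvalue estimates for lower bounds on holomorphic sectional and mixed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan, Wang and Yang showed that a compact K\"ahler manifold with $\HSC\geq2$ has $\lambda_1\geq4$. We prove the optimal estimate $\lambda_1\geq2\kappa$ under $(1-\theta)\HSC+\theta\Ric\geq\kappa$ for every $\theta\in[0,1]$, with rigidity for $0<\theta<1$. For $\HSC\geq2$, we obtain a sharp improvement of the bound $4$ in terms of the scalar curvature, a uniform improvement when the diameter is not close to maximal, and the bound $4$ on all one-forms and $(p,0)$-forms with $p\geq1$. We also prove a Li--Yau type estimate under an arbitrary, possibly negative, lower bound for $\HSC$, with no assumption on the Ricci curvature.
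\end{abstract}

\maketitle

\section{Introduction}

The influence of a lower Ricci bound on the first eigenvalue is well understood. A positive bound gives the estimate of Lichnerowicz \cite{Lic58}, which on a K\"ahler manifold improves to $\lambda_1\geq2\kappa$ when $\Ric\geq\kappa$; see \cite{Fut88}. Croke \cite{Cro82} proved that near equality in the Riemannian estimate forces the diameter to be nearly maximal. For a Ricci bound of any sign, Li and Yau \cite{LY80} estimated $\lambda_1$ in terms of the diameter, and the optimal form of their result is due to Zhong--Yang \cite{ZY84} and Kr\"oger \cite{Kro92}. One would like to have such a theory for holomorphic sectional curvature, whose lower bounds do not bound the Ricci curvature from below.\\

In what follows, $(M,\omega_g)$ is a closed connected K\"ahler manifold of complex dimension $n$, and $\lambda_1$ is the first positive eigenvalue of $\Delta_d=dd^*+d^*d$ on functions. For a real unit vector $\nu$ we put
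\[
\HSC(\nu)=\la R(\nu,J\nu)J\nu,\nu\ra,\qquad \Ric(\nu)=\Ric(\nu,\nu).
\]
We write $s=\sum R_{i\bar ij\bar j}$ for the K\"ahler scalar curvature, which is half the Riemannian one. Thus $(\CP^n,\omega_\FS)$ has $\HSC=2$, $\Ric=n+1$, $s=n(n+1)$ and $\lambda_1=2(n+1)$.\\

Wang and Yang \cite{WY25} proved that $\HSC\geq2$ implies $\lambda_1>320/81$, and J.~Yang \cite{Yan26} extended their estimate to Gauduchon surfaces. Fan, Wang and Yang \cite[Theorem 1.1]{FWY26} found the optimal constant:
\begin{equation}\label{FWY}
\HSC\geq2\quad\Longrightarrow\quad\lambda_1\geq4,\ \text{ with equality only for }(\CP^1,\omega_\FS).
\end{equation}
Our first result joins \eqref{FWY} to the K\"ahler Lichnerowicz estimate. It concerns the mixed curvature of Chu, Lee and Tam \cite{CLT22}, normalized as
\[
\cC_\theta(\nu)=(1-\theta)\HSC(\nu)+\theta\Ric(\nu).
\]

\begin{thm}\label{thmA}
Let $0\leq\theta\leq1$ and $\kappa>0$. If $\cC_\theta\geq\kappa$, then
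\[
\lambda_1\geq2\kappa.
\]
For $0<\theta<1$, equality holds if and only if $(M,\omega_g)$ is holomorphically isometric to $(\CP^1,\frac2\kappa\omega_\FS)\times N$, where $N$ is a compact K\"ahler manifold or a point.
\end{thm}

\noindent For every $\theta\in(0,1]$ and every $n$, equality is attained by taking $N=(\CP^{n-1},t\omega_\FS)$ with $t$ small. For $\theta>1$ the estimate fails on $\CP^n$, $n\geq2$. The theorem also covers the $k$-Ricci curvature of Ni \cite{Ni21}. Indeed, by averaging, $\Ric_k\geq\kappa$ implies $\cC_\theta\geq\kappa$ with $\theta=\frac{k-1}{n-1}$, and hence $\lambda_1\geq2\kappa$, for each $1\leq k\leq n$.

When $n\geq2$ the bound in \eqref{FWY} is never attained. The intermediate values of $\theta$ allow us to replace it by one that is. Set $\tau_n=n-\sqrt{n(n+1)/2}$.

\begin{thm}\label{thmB}
Let $n\geq2$ and $0<\tau\leq\tau_n$. If $\HSC\geq2$ and $s\leq(1+\tau)\bigl(2+\frac{n(n-1)}{\tau}\bigr)$, then
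\[
\lambda_1\geq4(1+\tau).
\]
Equality holds for $\bigl(\CP^1,\frac1{1+\tau}\omega_\FS\bigr)\times\bigl(\CP^{n-1},\frac\tau{1+\tau}\omega_\FS\bigr)$, and if $\tau<\tau_n$ it holds for no other manifold. In particular, $\HSC\geq2$ alone implies
\[
\lambda_1\geq4+4\min\Bigl\{\tau_n,\ \frac{n(n-1)}{\max_Ms}\Bigr\}.
\]
\end{thm}

Next we bring in the diameter and allow curvature bounds of either sign. Li and Wang \cite{LW21} obtained estimates in terms of the diameter under lower bounds for both $\HSC$ and the orthogonal Ricci curvature. We need no hypothesis on the latter. Let $\Ch(M)$ denote the Cheeger constant, and recall that $\HSC\geq2$ implies $\diam M\leq\pi/\sqrt2$ \cite{Tsu57}.

\begin{thm}\label{thmC}
\begin{enumerate}
\item There is a constant $c_n$ such that $\HSC\geq-K$, $K\geq0$, and $\diam M\leq D$ imply
\[
\lambda_1\geq\frac14\Ch(M)^2\geq\frac{e^{-c_n(1+KD^2)}}{D^2}.
\]
\item For each $D<\pi/\sqrt2$ there is $\delta(n,D)>0$ such that $\HSC\geq2$ and $\diam M\leq D$ imply $\lambda_1\geq4+\delta(n,D)$.
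\end{enumerate}
\end{thm}

Finally, \eqref{FWY} extends to differential forms. The following is a quantitative version of X.~Yang's theorem \cite{Yan18} that $\HSC>0$ forces $h^{p,0}=0$ for $p\geq1$.

\begin{thm}\label{thmD}
Suppose that $\HSC\geq2$.
\begin{enumerate}
\item For $1\leq p\leq n$, all eigenvalues of $\Delta_d$ on $(p,0)$-forms are at least $\frac32\bigl(1+\frac1n\bigr)p^2$.
\item All eigenvalues of $\Delta_d$ on one-forms are at least $4$, and $4$ occurs if and only if $(M,\omega_g)$ is holomorphically isometric to $(\CP^1,\omega_\FS)$.
\end{enumerate}
\end{thm}

\noindent Theorems \ref{thmA}, \ref{thmB} and \ref{thmD}(2) are sharp. We do not obtain optimal constants in Theorem \ref{thmC}; in particular, we do not know whether $\HSC\geq0$ implies $\lambda_1\geq\pi^2/D^2$. In Theorem \ref{thmD}(1) the order $p^2$ is correct, since products of $\CP^p$ with a small factor have eigenvalues approaching $2p(p+1)$. Whether $2p(p+1)$ is the optimal bound for $2\leq p<n$ is left open.

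Three ideas are taken from \cite{FWY26}: solving a quasilinear equation with prescribed divergence, regularizing it on a product with a flat torus, and using the first and third identities of Lemma \ref{identities}. There the equation is the $4$-Laplace equation. Here we adapt the equation to the problem. Theorem \ref{thmA} uses the $(3-\theta)$-Laplacian. Theorem \ref{thmC} uses an exponent that increases with the gradient, a variant of the $p$-Laplace approximation of optimal transport in \cite{EG99}.

\section{Background and basic lemmas}

Integrals and $L^p$ norms on $M$ refer to the Riemannian measure $\mu$, normalized to have total mass one.

Let $\eta$ be a closed real one-form without zeros on a K\"ahler manifold. Put
\[
G=|\eta|,\qquad \nu=\eta^\sharp/G,\qquad\xi=J\nu,\qquad\cD=\{\nu,\xi\}^\perp .
\]
The endomorphism $A=G^{-1}\nabla\eta^\sharp$ is symmetric. Define functions $\alpha,\beta,a$ and sections $X,Y$ of $\cD$ by
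\[
A\nu=\alpha\nu+\beta\xi+X,\qquad A\xi=\beta\nu+a\xi-JY.
\]
Write the $\cD$-block of $A$ as $L+C$, where $LJ=JL$ and $CJ=-JC$. Then $\tr C=0$, and we set $l=\tr L$. We have $\nabla\log G=A\nu$ and $\nabla_V\nu=AV-\la AV,\nu\ra\nu$. Thus
\begin{equation}\label{frame}
\begin{gathered}
\nabla\log G=\alpha\nu+\beta\xi+X,\qquad\nabla_\nu\nu=\beta\xi+X,\qquad\nabla_\xi\nu=a\xi-JY,\\
\nabla_V\nu=-\la JY,V\ra\xi+(L+C)V\qquad(V\in\cD).
\end{gathered}
\end{equation}
Since $\nabla\xi=J\nabla\nu$, it follows that $\Div\nu=a+l$ and $\Div\xi=-\beta$. Let
\[
P=a\nu-\beta\xi,\qquad Q=l\nu-X+Y.
\]

\begin{lemma}\label{identities}
The following identities hold:
\begin{align}
\Div P&=-\HSC(\nu)+al-3\la X,Y\ra-|Y|^2,\label{divP}\\
\Div(P-Y)&=-\Ric(\nu)-2\la X,Y\ra+|L|^2-|C|^2,\label{divPY}\\
\Div Q&=2al+l^2-2|L|^2+2\la X,Y\ra-2|Y|^2.\label{divQ}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{frame}, $[\nu,\xi]=-\beta\nu-a\xi+J(X+Y)$. Hence
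\begin{align*}
-\HSC(\nu)&=\la\nabla_\nu\nabla_\xi\nu-\nabla_\xi\nabla_\nu\nu-\nabla_{[\nu,\xi]}\nu,\xi\ra\\
&=\nu(a)-\xi(\beta)-\la\nabla_\xi\nu,\nabla_\nu\xi\ra+\la\nabla_\nu\nu,\nabla_\xi\xi\ra-\la[\nu,\xi],A\xi\ra\\
&=\nu(a)-\xi(\beta)+a^2+\beta^2+3\la X,Y\ra+|Y|^2.
\end{align*}
As $\Div P=\nu(a)-\xi(\beta)+a(a+l)+\beta^2$, this is \eqref{divP}. Next, every vector field $V$ satisfies
\[
\Div\bigl((\Div V)V-\nabla_VV\bigr)=(\Div V)^2-\tr\bigl((\nabla V)^2\bigr)-\Ric(V,V).
\]
For $V=\xi$, the field on the left is $P-Y$, and
\[
\tr\bigl((\nabla\xi)^2\bigr)=\beta^2+2\la X,Y\ra-|L|^2+|C|^2.
\]
Since $\Ric(\xi)=\Ric(\nu)$, we get \eqref{divPY}. For $V=\nu$, the field is $Q+P-Y$, and
\[
\tr\bigl((\nabla\nu)^2\bigr)=a^2+2|Y|^2+|L|^2+|C|^2.
\]
Subtracting \eqref{divPY} gives \eqref{divQ}.
\end{proof}

An \emph{exponent} will mean a smooth function $m:(0,\infty)\to[1,\infty)$ that is constant near $\infty$. We associate to it
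\[
\rho(t)=\exp\int_1^tm(t')\,\frac{dt'}{t'}.
\]

\begin{lemma}\label{pde}
Let $m$ be an exponent, let $\eps>0$, and let $f\in C^\infty(M,\R)$ have mean zero. Then there is $u\in C^\infty(M,\R)$ of mean zero such that
\[
\Div F=f,\qquad\text{where}\quad F=\frac{\rho(G)}G\nabla u,\quad G=\sqrt{|\nabla u|^2+\eps^2}.
\]
\end{lemma}

\begin{proof}
Let $p=m(\infty)+1\geq2$. The derivative of $F$ with respect to $\zeta=\nabla u$ is
\[
\frac{\rho(G)}G\Bigl(I+\frac{m(G)-1}{G^2}\,\zeta\otimes\zeta\Bigr).
\]
Its eigenvalues are comparable to $(1+|\zeta|)^{p-2}$, with constants depending on $m$ and $\eps$. If $\Phi'=\rho$, the functional $\int_M(\Phi(G)+fu)\dmu$ is therefore convex and coercive on the mean-zero functions in $W^{1,p}(M)$. A minimizer is a weak solution. Weak solutions of equations with this nondegenerate $p$-growth are bounded and of class $C^{1,\gamma}$ for some $\gamma>0$ (\cite[Chapter 4]{LU68}, \cite{Tol84}). Schauder theory then shows that $u$ is smooth.
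\end{proof}

Given such a solution, we apply Lemma \ref{identities} to $\eta=du+\eps\,dx$ on $M\times\mathbb T$. Here $\mathbb T$ is a flat elliptic curve and $dx$ is a parallel unit one-form on it. Then $|\eta|=G$, and $\cD$ has real rank $2n$. All the quantities above are invariant under translations of $\mathbb T$, so we may integrate divergence identities over $M$.

From now on $\rho=\rho(G)$ and $m=m(G)$. The $TM$-component of $\rho\nu$ is $F$, and $\Div(\rho\nu)=f$. With $h=f/\rho$, this equation reads
\begin{equation}\label{equation}
m\alpha=h-a-l.
\end{equation}
If $w=|\nabla u|^2/G^2\in[0,1)$ and $\nu_0\in TM$ is a unit vector with $\nabla u=|\nabla u|\nu_0$, then
\begin{equation}\label{product}
\HSC(\nu)=w^2\HSC(\nu_0),\qquad\Ric(\nu)=w\Ric(\nu_0).
\end{equation}

\section{Two weighted divergence inequalities}

Both propositions of this section refer to a solution given by Lemma \ref{pde}.

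\begin{prop}\label{mixed}
Let $0\leq\theta\leq1$ and $m\equiv2-\theta$. Then
\begin{equation}\label{mixed-identity}
\int_Mf^2\dmu=\int_M\rho^2\bigl(2\cC_\theta(\nu)+\cQ\bigr)\dmu,
\end{equation}
where, with $r=(1+\theta)/2$,
\begin{align*}
\cQ={}&(h-2a-rl)^2+r(1-r)l^2+(1-\theta)|L|^2+2\theta|C|^2+4m\beta^2\\
&+(1+\theta)(2-\theta)|X|^2+(3+4\theta-3\theta^2)\la X,Y\ra+(3-\theta)|Y|^2\ \geq0.
\end{align*}
If $\theta<1$, then $\cQ$ is positive definite in $(h-2a,l,L,\beta,X,Y)$. If $0<\theta<1$, the same holds with $C$ included.
\end{prop}

\begin{proof}
Let $Z=2(1-\theta)P+2\theta(P-Y)+rQ$. By \eqref{frame},
\[
\la\nabla\log\rho^2,Z\ra=4m\bigl(a\alpha-\beta^2-\theta\la X,Y\ra\bigr)+2mr\bigl(l\alpha-|X|^2+\la X,Y\ra\bigr).
\]
We add $\Div Z$, computed from Lemma \ref{identities}, and eliminate $\alpha$ by \eqref{equation}. The result is
\begin{align*}
\rho^{-2}\Div(\rho^2Z)={}&-2\cC_\theta(\nu)+4a(h-a)+2rl(h-2a)-rl^2\\
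&-(1-\theta)|L|^2-2\theta|C|^2-4m\beta^2\\
&-(1+\theta)m|X|^2-\bigl(5-3\theta+m(3\theta-1)\bigr)\la X,Y\ra-(3-\theta)|Y|^2.
\end{align*}
For $m=2-\theta$ the right side equals $h^2-2\cC_\theta(\nu)-\cQ$. Multiplying by $\rho^2$ and integrating yields \eqref{mixed-identity}. The statements about the sign of $\cQ$ follow from
\[
4(1+\theta)(2-\theta)(3-\theta)-(3+4\theta-3\theta^2)^2=(1-\theta)^2(15+10\theta-9\theta^2).\qedhere
\]
\end{proof}

\begin{prop}\label{variable}
Suppose that $\HSC\geq-K$ with $K\geq0$. Let $m$ be an exponent with $m=1$ on $(0,1]$ and $0\leq tm'(t)\leq m(t)^2/(2n)$. Then
\[
\int_M\frac{\rho G}{m}(a+l)^2\dmu\leq96n^2\int_Mf^2\dmu+8nK\int_M\rho G\dmu.
\]
\end{prop}

\begin{proof}
Put $j=1/m$ and $e=j-Gm'/m^2$. Then $j-\frac1{2n}\leq e\leq j$, and in particular $-\frac12\leq e\leq1$. Moreover,
\[
\nabla\log(\rho G)=(m+1)\nabla\log G,\qquad\nabla\log(\rho Gj)=m(1+e)\nabla\log G.
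\]
Let $\Theta=\rho G(P+2jQ)$, $x=2(1+e)$ and $y=1+4j$. Lemma \ref{identities} and \eqref{equation} give
\begin{align*}
-\frac{\Div\Theta}{\rho G}={}&\HSC(\nu)-h\bigl((1+j)a+2j(1+e)l\bigr)\\
&+(1+j)a^2+j(2e-1)al+2jel^2+4j|L|^2\\
&+(m+1)\beta^2+x|X|^2+(4-x-y)\la X,Y\ra+y|Y|^2.
\end{align*}
We estimate the three lines in reverse order.

Since $x\in[1,4]$ and $y\in[1,5]$, we have $|\sqrt x-\sqrt y|\leq2\leq\sqrt x+\sqrt y$. Equivalently, $|4-x-y|\leq2\sqrt{xy}$, so the third line is nonnegative.

For the second line we use $|L|^2\geq l^2/(2n)$, together with
\[
2j\Bigl(e+\frac1n\Bigr)\geq2j^2+\frac jn,\qquad|j(2e-1)al|\leq\frac{a^2}2+2j^2l^2.
\]
Thus it is at least $a^2/2+jl^2/n$.

In the first line, $\HSC(\nu)\geq-K$ by \eqref{product}, and the other term is bounded in absolute value by
\[
|h|\bigl(2|a|+4j|l|\bigr)\leq\frac{a^2}4+\frac{jl^2}{2n}+12nh^2.
\]
Altogether,
\[
-\frac{\Div\Theta}{\rho G}\geq-K-12nh^2+\frac{j(a+l)^2}{8n}.
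\]
The assumptions on $m$ give $\rho\geq G$, so $\rho Gh^2\leq f^2$. It remains to multiply by $\rho G$ and integrate.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $\lambda=\lambda_1$, and take a real eigenfunction $f$ for $\lambda$ with $\nm f_2=1$. Apply Lemma \ref{pde} with $m\equiv2-\theta$. By \eqref{product},
\[
\cC_\theta(\nu)\geq\kappa-c_M(1-w)=\kappa-c_M\eps^2G^{-2},
\]
where $c_M$ does not depend on $\eps$. Since $\rho^2G^{-2}=G^{2m-2}\leq1+\rho^2$, Proposition \ref{mixed} gives
\[
2\kappa\nm\rho_2^2+\int_M\rho^2\cQ\dmu\leq1+O(\eps^2).
\]
On the other hand, $\int_M\la F,\nabla f\ra\dmu=-1$ and $\nm{\nabla f}_2^2=\lambda$, so that $\nm{F+\nabla f/\lambda}_2^2=\nm F_2^2-1/\lambda$. Therefore
\begin{equation}\label{deficit}
2\kappa\nm{F+\frac{\nabla f}\lambda}_2^2+2\kappa\int_M(\rho^2-|F|^2)\dmu+\int_M\rho^2\cQ\dmu\leq1-\frac{2\kappa}\lambda+O(\eps^2).
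\end{equation}
Each term on the left is nonnegative. Letting $\eps\to0$, we obtain $\lambda\geq2\kappa$.

\medskip
Now let $0<\theta<1$. On a product as in the statement, the first factor contributes the eigenvalue $2\kappa$, so equality holds. Conversely, assume $\lambda=2\kappa$. By \eqref{deficit}, $F\to-\nabla f/\lambda$ in $L^2$ and $\rho\sqrt\cQ\to0$ in $L^2$ as $\eps\to0$.

By \eqref{equation}, both $a$ and $m\alpha$ equal $h/2+O(\sqrt\cQ)$. Let $\Pi_\nu$ be the orthogonal projection onto the span of $\nu$ and $\xi$. Then \eqref{frame} gives
\[
\nabla(\rho\nu)=\frac f2\,\Pi_\nu+O\bigl(\rho\sqrt\cQ\bigr).
\]
Hence $F$ is bounded in $W^{1,2}$, and $\nabla F$ converges weakly to $-\nabla^2f/\lambda$. Pass to a sequence along which $F$ converges almost everywhere. At almost every point of $U=\{\nabla f\neq0\}$, the inequality $G^m\geq|F|$ forces $\eps/G\to0$, and so $\nu\to-\nabla f/|\nabla f|$. Consequently
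\begin{equation}\label{hessian}
\nabla^2f=-\kappa f\,\Pi\quad\text{on }U,
\end{equation}
where $\Pi$ is the projection onto the span of $\nabla f$ and $J\nabla f$.

By \eqref{hessian}, all covariant derivatives of $\nabla f$ lie in the image of $\Pi$, so $\Pi$ is parallel on $U$. The set $U$ is dense by unique continuation. Thus \eqref{hessian} also shows that $\kappa f^2+|\nabla f|^2$ is a positive constant on $M$. In particular $f\neq0$ on $M\setminus U$, and the formula $\Pi=-\nabla^2f/(\kappa f)$ extends $\Pi$ smoothly across this set.

The extension is a parallel projection of rank two commuting with $J$. By the de Rham theorem, the universal cover of $M$ is a K\"ahler product $\Sigma\times N$ with $\dim_{\mathbb C}\Sigma=1$. The lift of $f$ is a nonconstant function on $\Sigma$ with $\nabla^2f=-\kappa fg_\Sigma$. By Obata's theorem \cite{Oba62}, $\Sigma$ is the round sphere of curvature $\kappa$.

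For unit vectors $v\in T\Sigma$ and $v'\in TN$,
\[
\cC_\theta\bigl((\cos t)v+(\sin t)v'\bigr)=\kappa+\bigl(\theta\Ric(v')-(2-\theta)\kappa\bigr)t^2+O(t^4).
\]
Since $\cC_\theta\geq\kappa$, we get $\Ric(v')>0$. So $M$ has positive Ricci curvature, and it is simply connected by \cite{Kob61}. Hence $M=\Sigma\times N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take a unitary frame $e_1,\dots,e_n$ of $T^{1,0}_xM$, and write
\[
H=R_{1\bar11\bar1},\qquad b=\sum_{i\geq2}R_{1\bar1i\bar i},\qquad s'=\sum_{i,j\geq2}R_{i\bar ij\bar j}=s-H-2b.
\]
We use Berger's averaging argument. Average the inequality $R(v,\bar v,v,\bar v)\geq2|v|^4$ over the vectors $v=e_1+\sqrt\tau\,v'$, where $v'\perp e_1$ and $|v'|=1$. This gives
\begin{equation}\label{berger}
H+\frac{4\tau}{n-1}\,b+cs'\geq2(1+\tau)^2,\qquad c=\frac{2\tau^2}{n(n-1)}.
\end{equation}
The hypothesis on $s$ says that $cs\leq2(1+\tau)(c+\tau)$. Substituting for $s'$, we find
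\[
(1-c)H+\Bigl(\frac{4\tau}{n-1}-2c\Bigr)b\geq2(1+\tau)(1-c).
\]
For $0<\tau\leq\tau_n$ we have $0<4\tau(n-\tau)\leq n(n-1)-2\tau^2$, with strict inequality if $\tau<\tau_n$. Dividing by $1-c>0$, we obtain
\[
H+\theta b\geq2(1+\tau),\qquad\theta=\frac{4\tau(n-\tau)}{n(n-1)-2\tau^2}\in(0,1].
\]
The left side is $\cC_\theta$ in the direction of $e_1$. Theorem \ref{thmA} now gives $\lambda_1\geq4(1+\tau)$. The last assertion follows by taking $\tau=\min\{\tau_n,n(n-1)/\max s\}$.

The product in the statement has $\min\HSC=2$ and $s=(1+\tau)(2+n(n-1)/\tau)$. Its factors have first eigenvalues $4(1+\tau)$ and $2n(1+\tau)/\tau$. Since $\tau\leq n/2$, it realizes equality.

Conversely, suppose that $\tau<\tau_n$ and $\lambda_1=4(1+\tau)$. Then $0<\theta<1$, so $M=(\CP^1,\frac1{1+\tau}\omega_\FS)\times N$ by Theorem \ref{thmA}, and $N$ is simply connected. For $e_1$ tangent to $\CP^1$ we have $H=2(1+\tau)$ and $b=0$. Thus equality holds in \eqref{berger}, and therefore for every $v'$. This means that $N$ has constant holomorphic sectional curvature $2(1+\tau)/\tau$, so $N=(\CP^{n-1},\frac\tau{1+\tau}\omega_\FS)$.
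\end{proof}

\section{Proof of Theorem \ref{thmC}}

For $f$ of mean zero, let $W(f)$ be the supremum of $\int_Mf\phi\dmu$ over all $1$-Lipschitz functions $\phi$. We first construct a bounded vector field that nearly solves the transport problem for $f$.

\begin{prop}\label{transport}
Suppose that $\HSC\geq-K$ with $K\geq0$. Let $0<\sigma\leq1$ and $T\geq3n/\sigma$. Let $f\not\equiv0$ be smooth with mean zero, and put $W=W(f)$. Then there is a smooth vector field $F_0$ on $M$ such that
\begin{gather*}
\nm{F_0}_\infty\leq e^{4nT},\qquad\nm{F_0}_1\leq e^{5\sigma}W+e^{9n^2/\sigma},\\
\nm{\Div F_0-f}_1\leq\frac{c_n'}{\sigma\sqrt T}\bigl(W\nm f_2^2+KW^2\bigr)^{1/2},
\end{gather*}
where $c_n'$ depends only on $n$.
\end{prop}

\begin{proof}
For an integer $k>T$, choose a smooth nonincreasing function $j:\R\to(0,1]$ with $|j'|\leq1/(2n)$ and
\begin{gather*}
j=1\ \text{on }(-\infty,0],\qquad j(y)\geq1-\frac y{3n}\ \text{on }[0,3n],\\
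j=\frac1T\ \text{on }[3n,3n+\sigma],\qquad j=\frac1k\ \text{on }[3n+2\sigma,\infty).
\end{gather*}
This is possible because $1/(T\sigma)\leq1/(3n)$. The exponent $m(t)=1/j(\log t)$ satisfies the hypotheses of Proposition \ref{variable}, and $\log\rho(e^y)=\int_0^y1/j$. On $[0,3n]$ we also have $j(y)\leq\frac1T+\frac{3n-y}{2n}$. These bounds on $j$ give
\begin{equation}\label{rho}
\rho(e^{3n-\sigma})\leq e^{9n^2/\sigma},\qquad\rho(e^{3n})\geq T,\qquad\rho(e^{3n+\sigma})\leq e^{4nT}.
\end{equation}
Let $u$ be the solution from Lemma \ref{pde} with $\eps=1/k$, and set $\cE=\int_M\rho G\dmu$.

We claim that, for $k$ large,
\begin{equation}\label{energy}
\cE\leq e^{3n+4\sigma}W.
\end{equation}
Testing the equation with $u$ and using $\rho/G\leq1+\rho G$, we get
\[
(1-\eps^2)\cE\leq\eps^2-\int_Mfu\dmu.
\]
Put $\Lambda=e^{3n+3\sigma}$. Where $G\geq\Lambda$ we have $\rho/G\geq e^{\sigma(k-1)}$, and hence
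\[
\int_{\{G\geq\Lambda\}}G^2\dmu\leq e^{-\sigma(k-1)}\cE.
\]
By these two inequalities and the Poincar\'e inequality of the fixed manifold $M$, both $\cE$ and $\nm u_{W^{1,2}}$ stay bounded as $k\to\infty$. It follows that $\nm{(|\nabla u|-\Lambda)_+}_2\to0$. Every weak subsequential limit of $u$ is therefore $\Lambda$-Lipschitz, and $\limsup\cE\leq\Lambda W$. As $W>0$, this proves \eqref{energy}. We fix such a $k$.

Choose a smooth function $\chi$ with $\chi=0$ on $(-\infty,3n]$, $\chi=1$ on $[3n+\sigma,\infty)$ and $0\leq\chi'\leq2/\sigma$. Define
\[
F_0=\bigl(1-\chi(\log G)\bigr)F.
\]
By \eqref{rho} and \eqref{energy}, $|F_0|\leq e^{4nT}$ and
\[
\nm{F_0}_1\leq\int_M\rho\dmu\leq e^{9n^2/\sigma}+e^{\sigma-3n}\cE\leq e^{9n^2/\sigma}+e^{5\sigma}W.
\]
Moreover, $f-\Div F_0=\chi f+\chi'\rho\alpha$. On the set $\Gamma=\{3n\leq\log G\leq3n+\sigma\}$ we have $m=T$, so $\rho\alpha=(f-\rho(a+l))/T$ by \eqref{equation}. Also $\mu\{G\geq e^{3n}\}\leq\cE/T$ by \eqref{rho}. The Cauchy--Schwarz inequality now gives
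\begin{align*}
\nm{\Div F_0-f}_1&\leq2\int_{\{G\geq e^{3n}\}}|f|\dmu+\frac2{\sigma T}\int_\Gamma\rho|a+l|\dmu\\
&\leq2\Bigl(\frac\cE T\Bigr)^{1/2}\left[\nm f_2+\frac1\sigma\Bigl(\int_M\frac{\rho G}m(a+l)^2\dmu\Bigr)^{1/2}\right].
\end{align*}
The last estimate of the proposition follows from Proposition \ref{variable} and \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
After rescaling, $D=1$. Let $\phi:M\to[0,1]$ be smooth and nonconstant, and put $f=\phi-\int_M\phi\dmu$. Then $W(f)\leq\nm f_1$ and $\nm f_2^2\leq\nm f_1$. Apply Proposition \ref{transport} with
\[
\sigma=1,\qquad T=\max\{3n,(4c_n')^2\}\,(1+K).
\]
We get $\nm{\Div F_0-f}_1\leq\frac14\nm f_1$, and so
\[
\nm f_2^2=\int_Mf\phi\dmu\leq e^{4nT}\nm{\nabla\phi}_1+\frac14\nm f_1.
\]
Let $\phi$ tend to the indicator function of a smooth domain $\Omega$ with $\mu(\Omega)=v$, in such a way that $\nm{\nabla\phi}_1\to\operatorname{Area}(\p\Omega)/\Vol(M)$. Then $\nm f_2^2\to v(1-v)$ and $\nm f_1\to2v(1-v)$. Hence
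\[
e^{4nT}\,\frac{\operatorname{Area}(\p\Omega)}{\Vol(M)}\geq\frac{v(1-v)}2\geq\frac{\min\{v,1-v\}}4.
\]
Thus $\Ch(M)\geq\frac14e^{-4nT}$. Cheeger's inequality $\lambda_1\geq\Ch(M)^2/4$ \cite{Che70} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Consider a sequence of $n$-dimensional manifolds with $\HSC\geq2$, diameter at most $D$, and $\lambda=\lambda_1\to4$. We must show that $D\geq\pi/\sqrt2$. The index of the sequence is suppressed.

\emph{Step 1.} Use \eqref{deficit} with $\theta=0$ and $\kappa=2$, choosing $\eps$ so small on each manifold that the error term tends to zero. Then
\[
\nm{\nabla f+\lambda F}_2\to0,\qquad\nm{\rho^2-|F|^2}_1\to0,\qquad\int_M\rho^2\cQ\dmu\to0,
\]
and $\nm\rho_2^2\to\frac14$. Since $2m\alpha=h+(h-2a)-2l$, formula \eqref{frame} gives $\nabla\rho^2=fF+O(\rho^2\sqrt\cQ)$, with a universal constant. Therefore
\[
\nabla(f^2+2\lambda\rho^2)=2f(\nabla f+\lambda F)+O\bigl(\rho^2\sqrt\cQ\bigr)\to0\quad\text{in }L^1.
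\]
The mean of $f^2+2\lambda\rho^2$ tends to $3$. By part (1) the Cheeger constants are bounded below, so the $L^1$ Poincar\'e inequality holds uniformly. We conclude that
\begin{equation}\label{first-integral}
\nm{f^2+\tfrac12|\nabla f|^2-3}_1\to0.
\end{equation}

\emph{Step 2.} Along a subsequence, the distributions $f_*\mu$ converge weakly to a probability measure $\gamma$. By \eqref{first-integral}, it is supported in $I=[-\sqrt3,\sqrt3]$. For $\zeta\in C_c^\infty(\R)$ we have
\[
\int_M\zeta'(f)|\nabla f|^2\dmu=\lambda\int_Mf\zeta(f)\dmu.
\]
In the limit this becomes $\int_I\bigl((3-x^2)\zeta\bigr)'\,d\gamma=0$. Every smooth function on $I$ with zero Lebesgue integral has the form $((3-x^2)\zeta)'$. Hence $\gamma$ is the uniform measure on $I$.

\emph{Step 3.} Fix $0<b<\sqrt3$ and let $t_b=2^{-1/2}\arcsin(b/\sqrt3)$. Define
\[
t=\frac1{\sqrt2}\arcsin\frac{\max\{-b,\min\{f,b\}\}}{\sqrt3}.
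\]
On $\{|f|<b\}$ we have $|\nabla t|^2=\frac12|\nabla f|^2/(3-f^2)$, and elsewhere $\nabla t=0$ almost everywhere. So \eqref{first-integral} implies $\nm{(|\nabla t|-1)_+}_1\to0$.

Choose a nonzero smooth function $\zeta\geq0$ with compact support in $(b,\sqrt3)$, and set
\[
\psi=\frac{\zeta(f)}{\int_M\zeta(f)\dmu}-\frac{\zeta(-f)}{\int_M\zeta(-f)\dmu}.
\]
By Step 2, $\psi$ is defined and uniformly bounded far enough along the sequence. Clearly $W(\psi)\leq D$ and $\int_M\psi t\dmu=2t_b$. Given $B>0$, apply Proposition \ref{transport} to $B\psi$, with $K=0$. Then
\begin{align*}
2Bt_b&\leq\int_M|F_0||\nabla t|\dmu+t_b\nm{\Div F_0-B\psi}_1\\
&\leq e^{5\sigma}BD+e^{9n^2/\sigma}+e^{4nT}\nm{(|\nabla t|-1)_+}_1+\frac{c(n,D,\zeta,B,\sigma)}{\sqrt T}.
\end{align*}
Pass to the limit along the sequence, then let $T\to\infty$, and then divide by $B$ and let $B\to\infty$. This gives $2t_b\leq e^{5\sigma}D$. Letting $\sigma\to0$ and $b\to\sqrt3$, we arrive at $D\geq\pi/\sqrt2$.
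\end{proof}

\section{Proof of Theorem \ref{thmD}}

The next proposition adapts the weighted Bochner--Kodaira argument of \cite{WY25} from $\p f$ to forms of higher degree.

\begin{prop}\label{forms}
Suppose that $\HSC\geq2$. If $\Omega$ is a smooth $(p,0)$-form with $p\geq1$ and $\p\Omega=0$, then
\[
\la\Delta_d\Omega,\Omega\ra_{L^2}\geq\frac32\Bigl(1+\frac1n\Bigr)p^2\nm\Omega_2^2.
\]
\end{prop}

\begin{proof}
We work in a unitary frame $e_1,\dots,e_n$ and sum over repeated indices. Let $\iota_i$ be contraction with $e_i$, whose adjoint is $e^i\wedge$. Put
\begin{gather*}
B_j=\nabla_{\bar j}\Omega,\qquad B_i'=\nabla_i\Omega,\qquad S_{ij}=\la\iota_i\Omega,\iota_j\Omega\ra,\\
v_j=\la B_j,\Omega\ra,\qquad u_i=\la B_i',\Omega\ra,\qquad d_j=-\la\p^*\Omega,\iota_j\Omega\ra.
\end{gather*}
Then $0\leq S\leq|\Omega|^2I$, $\tr S=p|\Omega|^2$ and $|d|\leq|\p^*\Omega||\Omega|$. The Ricci identity gives
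\[
S_{ji}\la[\nabla_i,\nabla_{\bar j}]\Omega,\Omega\ra=-\cR,\qquad\cR=R_{i\bar jk\bar l}S_{ji}S_{lk}.
\]
Averaging $R(V,\bar V,V,\bar V)\geq2|V|^4$ over a complex Gaussian vector $V$ with covariance $S$, we obtain
\begin{equation}\label{gaussian}
\cR\geq(\tr S)^2+|S|^2\geq\Bigl(1+\frac1n\Bigr)p^2|\Omega|^4.
\end{equation}
From $\p\Omega=0$ we get $e^i\wedge\iota_jB_i'=B_j'$. Together with $\p^*\Omega=-\iota_iB_i$, this yields
\[
\nabla_iS_{ji}=u_j+\bar d_j,\qquad\nabla_{\bar j}S_{ji}=\bar u_i+d_i.
\]

Let $q=|\Omega|^2+\eps$, so that $\nabla_iq=u_i+\bar v_i$. At a given point, choose the frame so that $S=\operatorname{diag}(\sigma_i)$. Then
\begin{align*}
&q\Real\Bigl[\nabla_i\bigl(q^{-1}S_{ji}v_j\bigr)-\nabla_{\bar j}\bigl(q^{-1}S_{ji}u_i\bigr)\Bigr]+\cR\\
&\qquad=\sum_i\sigma_i\Bigl(|B_i|^2-\frac{|v_i|^2}q\Bigr)-\sum_i\sigma_i\Bigl(|B_i'|^2-\frac{|u_i|^2}q\Bigr)\\
&\qquad\quad-|u|^2+\Real\sum_i\bigl(u_i(v_i-d_i)+\bar d_iv_i\bigr).
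\end{align*}
Each bracket in the first two sums is nonnegative, and $0\leq\sigma_i\leq q$. Maximizing first over $u$ and then over $v$, we see that the right side is at most
\[
q|B|^2-|v|^2+\frac14|v+d|^2\leq q|B|^2+\frac13|d|^2.
\]
Divide by $q$, integrate, and let $\eps\to0$. By \eqref{gaussian},
\[
\Bigl(1+\frac1n\Bigr)p^2\nm\Omega_2^2\leq\nm{\bp\Omega}_2^2+\frac13\nm{\p^*\Omega}_2^2.
\]
Since $\bp{}^*\Omega=0$ and $\p\Omega=0$, the K\"ahler identities show that $\nm{\bp\Omega}_2^2$ and $\nm{\p^*\Omega}_2^2$ both equal $\frac12\la\Delta_d\Omega,\Omega\ra_{L^2}$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\Omega\neq0$ be a $(p,0)$-form with $\Delta_d\Omega=\lambda\Omega$. If $\p\Omega=0$, apply Proposition \ref{forms} to $\Omega$. Otherwise apply it to the eigenform $\p\Omega$ of degree $p+1$. This proves (1).

For (2), it suffices to consider $(1,0)$-forms, because $\Delta_d$ is real and preserves types. If $\p\Omega\neq0$, the preceding argument gives $\lambda>6$. If $\p\Omega=0$, then $\lambda>0$ by (1), so $\p^*\Omega$ is a nonzero eigenfunction and $\lambda\geq\lambda_1$. Conversely, $\lambda_1$ is an eigenvalue on exact one-forms. The assertion now follows from \eqref{FWY}.
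\end{proof}

\end{document}
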